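\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Imm}{Imm}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Id}{Id}

\begin{document}
\title[Almost local metrics: short proofs]
{Short proofs for almost local metrics on shape space of hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed connected oriented manifold of dimension $n-1$. Bauer, Harms, and Michor studied the metrics
$$G_f(h,k)=\int_M\Phi\big(\Vol(f),\Tr(L)\big)\,\langle h,k\rangle\vol$$
on immersions $f:M\to\R^n$ and on the associated shape space. They found the geodesic equations, the conserved momenta, the sectional curvature, and conditions for positive geodesic distance. We give short proofs of these results in the same generality. The curvature in the plane spanned by two normal velocities $a,b$ is an integral over $M$ whose second order part at $x$ involves only the deformation $a(x)b-b(x)a$, which leaves $f(x)$ fixed. This removes most of the variational calculus and gives one closed formula in place of twenty-one separate terms. Positivity of the distance follows from a single Lipschitz estimate.
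\end{abstract}

\maketitle

\section*{Contents}
\noindent
1 Introduction\\
2 Shape space and notation\\
3 Variational formulas\\
4 The geodesic equation on $\Imm(M,\R^n)$\\
5 The geodesic equation on $B_i(M,\R^n)$\\
6 Sectional curvature on shape space\\
7 Geodesic distance on shape space\\
8 Special cases

\section{Introduction}

A Riemannian metric on a space of shapes assigns a cost to deforming one shape into another. To work with such a metric one needs its geodesics and its curvature, and one needs to know that distinct shapes are a positive distance apart. For almost local metrics on hypersurfaces these questions were answered by Bauer, Harms, and Michor \cite{BHM}. This paper reaches their answers with much less computation.

\subsection{Reading suggestions}
The results are Theorems \ref{thm:imm}, \ref{thm:Bi}, \ref{thm:curv}, and \ref{thm:dist}. All variational formulas needed for them come from Lemma \ref{lem:graph}. The main simplification is in section \ref{curv:point}. Sections \ref{curv:signs} and \ref{special} compare the outcome with \cite{BHM} and are not used in the proofs.

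\subsection{Where the problem comes from}
Michor and Mumford showed that the geodesic distance of the $L^2$-metric vanishes on shape space, and that a mean curvature weight repairs this \cite{MM06,MM05}. Weights depending on the length of a curve are due to Yezzi and Mennucci \cite{YM} and to Shah \cite{Shah}. General almost local metrics were treated for plane curves in \cite{MM07} and for hypersurfaces in \cite{BHM}; see also \cite{Bauer}. Geodesic equations for further weights and for curved ambient spaces are in \cite{BHMgauss,BHMII}.

The longest argument in \cite{BHM} is the computation of curvature. It uses the variation of the Levi-Civita connection and the second variations of the metric, its inverse, the volume density, the second fundamental form, and the mean curvature. Three algebraic sublemmas then serve to sort the result into twenty-one terms, three of which are recorded only as indefinite. We know of no shorter derivation for general $\Phi$ in the literature. Positivity of the distance is obtained in \cite{MM05,BHM,BHMII} from bounds on the area swept out by a path, a Lipschitz bound for $\sqrt{\Vol}$, and the fact that area swept out separates embedded shapes.

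\subsection{Contributions of this work}
We reprove the geodesic equations and conservation laws \cite[5.2, 5.3, 6.3]{BHM}, the curvature formula \cite[7.3]{BHM}, and the positivity theorem \cite[8.7]{BHM}. No result of \cite{BHM} is used. We do not revisit its comparison with the Fr\'echet distance, its study of spheres, or its numerical experiments.

For the curvature we observe that the second variation of the mean curvature is needed \emph{only at zeros of the variation}, where it takes one line to find. In \cite{BHM} the remaining terms are first computed and then cancelled by the rule (S2) of that paper. Here they never arise, and neither the variation of the connection nor the Codazzi equation is needed. The fifteen terms coming from Christoffel symbols become one $2\times2$ determinant.

For the distance we show that $\chi(\Vol(f))\int_Mf^*\alpha$ is Lipschitz, for a suitable function $\chi$ and any test form $\alpha$. This treats both conditions of \cite{BHM} and the scale-invariant metric together.

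The other ingredients are known. Direct variation of the energy and the use of normal charts for curvature follow \cite[section 4]{MM05}. Geodesic equations in momentum form appear in \cite{BHMII}. Calculations on normal graphs are standard, see the appendix of \cite{CM}. Monclair \cite{Monclair} uses an explicit graph expression like \eqref{eq:w} for a Lorentzian analogue of the $L^2$-metric. Replacing area swept out by integrals of forms is the duality behind Whitney's flat norm \cite{Whitney}; see \cite{Benn} for currents in shape analysis.

\section{Shape space and notation}

\subsection{Hypersurfaces}
Let $M$ be a compact connected oriented manifold without boundary, of dimension $n-1\ge1$. An immersion $f:M\to\R^n$ induces a metric $g$ with Levi-Civita connection $\nabla$, volume density $\vol$, and Laplacian $\Delta=-\Tr^g\nabla^2$. Both the Euclidean inner product and those induced by $g$ are written $\langle\cdot,\cdot\rangle$. The oriented unit normal $\nu$, the second fundamental form $s$, and the Weingarten map $L$ satisfy
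$$\nabla^2f=s\,\nu,\qquad d\nu=-Tf\circ L,\qquad s(X,Y)=\langle LX,Y\rangle.$$
We abbreviate
$$v=\Vol(f)=\int_M\vol,\qquad \mu=\Tr(L),\qquad \ol a=\int_Ma\vol.$$
Fix a smooth function $\Phi:\R_{>0}\times\R\to\R_{>0}$. The symbols $\Phi,\Phi_v,\Phi_\mu,\dots$ denote this function and its partial derivatives, evaluated at $(v,\mu)$, so they are functions on $M$. The \emph{almost local metric} on $\Imm=\Imm(M,\R^n)$ is
$$G_f(h,k)=\int_M\langle h,k\rangle\,\rho,\qquad \rho=\Phi\vol,\qquad h,k\in C^\infty(M,\R^n).$$

\subsection{Shape space}\label{shape}
The shape spaces are $B_i=\Imm/\Diff(M)$ and its subset $B_e=\Emb/\Diff(M)$ of embedded shapes. The projection is called $\pi$. Reversing the orientation changes the sign of $\mu$. Therefore $\Diff(M)$ may be the full diffeomorphism group if $\Phi$ is even in $\mu$, and otherwise it means the orientation preserving subgroup.

The smooth structure on $B_i$ is the usual one \cite{CMM}, \cite[2.4, 4.3]{MM05}: the map $u\mapsto\pi(f+u\nu)$, for $u$ near $0$ in $C^\infty(M)$, is a chart up to the finite isotropy group of $f$. At singular points curvature is understood in this chart.

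The vectors tangent to the orbit of $f$ are the fields $Tf.X$. Their $G$-orthogonal complement consists of the \emph{horizontal} fields $a\nu$. Thus for $h=a\nu+Tf.h^\top$ the quotient metric gives $T\pi.h$ the squared norm $\int_Ma^2\rho$. Any path of immersions becomes horizontal when composed with the flow of the time dependent vector field $-f_t^\top$.

\section{Variational formulas}

\subsection{Lemma (normal graphs)}\label{lem:graph}
{\em Let $c\in C^\infty(M)$ and $f^t=f+tc\nu$ with $t$ small. A superscript $t$ marks the objects induced by $f^t$, and primes denote derivatives at $t=0$. Put
$$J=\Id-tcL,\qquad \xi=tJ^{-1}\grad c,\qquad \omega=\sqrt{1+|\xi|^2}.$$
Then
\begin{gather}
\nu^t=(\nu-Tf.\xi)/\omega,\qquad \vol^t=\omega\det(J)\vol,\label{eq:exact}\\
\nu'=-Tf.\grad c,\qquad \vol'=-\mu c\vol,\qquad \mu'=\Tr(L^2)c-\Delta c,\label{eq:first}\\
v''=I(c):=\int_M\Big(|dc|^2+\big(\mu^2-\Tr(L^2)\big)c^2\Big)\vol.\label{eq:v2}
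\end{gather}
At every point where $c$ vanishes,
\begin{equation}\label{eq:mu2}
\mu''=2s(\grad c,\grad c)-\mu|dc|^2.
\end{equation}}

\begin{proof}
We have
$$Tf^t.Y=Tf.JY+t\,dc(Y)\nu=Tf.JY+\langle\xi,JY\rangle\nu.$$
This gives \eqref{eq:exact} and $g^t=g(J\cdot,J\cdot)+t^2dc\otimes dc$. The formulas for $\nu'$, $\vol'$, and $v''$ follow because, modulo $t^3$,
$$\omega=1+\tfrac12t^2|dc|^2,\qquad \det J=1-t\mu c+\tfrac12t^2\big(\mu^2-\Tr(L^2)\big)c^2.$$
Next, $s^t=\langle\nabla^2f^t,\nu^t\rangle$ holds with the fixed connection $\nabla$, since a change of connection alters $\nabla^2f^t$ only by vectors tangent to $f^t$. Differentiating $Tf^t$ once more, we get
$$\omega s^t(X,Y)=s(X,JY)+t\nabla^2c(X,Y)
+t\big\langle\xi,\;dc(X)LY+dc(Y)LX+c(\nabla_XL)Y\big\rangle.$$
Take the trace with respect to $g^t$. Modulo $t^2$ the result is $\mu^t=\Tr(J^{-1}L)-t\Delta c$, which gives $\mu'$. At a zero of $c$ we have $J=\Id$, $\xi=t\grad c$, and $(g^t)^{-1}=g^{-1}-t^2\grad c\otimes\grad c+O(t^4)$. Hence, at such a point,
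$$\omega\mu^t=\mu-t\Delta c+(2-1)\,t^2s(\grad c,\grad c)+O(t^3).$$
Division by $\omega$ gives \eqref{eq:mu2}.
\end{proof}

\subsection{The variation of the weighted density}
By \eqref{eq:first} and the equivariance of $\rho$ under reparametrizations, the derivative of $\rho$ in the direction $h=a\nu+Tf.X$ is
\begin{equation}\label{eq:rho}
D_h\rho=(Pa)\vol+\mathcal L_X\rho=\big(Pa+\Div(\Phi X)\big)\vol.
\end{equation}
Here $P$ and its formal adjoint in $L^2(\vol)$ are
\begin{equation}\label{eq:P}
\begin{aligned}
Pa&=\big(\Phi_\mu\Tr(L^2)-\Phi\mu\big)a-\Phi_v\,\ol{\mu a}-\Phi_\mu\Delta a,\\
P^*a&=\big(\Phi_\mu\Tr(L^2)-\Phi\mu\big)a-\mu\,\ol{\Phi_va}-\Delta(\Phi_\mu a).
\end{aligned}
\end{equation}

\section{The geodesic equation on $\Imm(M,\R^n)$}

\subsection{The first variation of the energy}
Geodesics are the critical paths, with fixed ends, of $E(f)=\frac12\int_0^1\int_M|f_t|^2\rho\,dt$. For a variation field $h$ along the path, \eqref{eq:rho} and integration by parts on $M$ give
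\begin{multline}\label{eq:var}
D_h\,\tfrac12\int_M|f_t|^2\rho=\p_t\int_M\langle h,f_t\rangle\rho\\
+\int_M\Big\langle h,\;\tfrac12P^*(|f_t|^2)\,\nu\vol-\tfrac12Tf.\grad|f_t|^2\,\rho-\p_t(f_t\,\rho)\Big\rangle.
\end{multline}
So $f$ is a geodesic exactly when the last integral vanishes for all $h$. If $h$ is generated by a one-parameter group of isometries of $G$, then the left side vanishes too, and $\int_M\langle h,f_t\rangle\rho$ is constant along the geodesic. This is Noether's argument. It applies to $h=Tf.Y$ for a fixed vector field $Y$, to constant $h$, and to $h=Bf$ with $B\in\mathfrak{so}(n)$. If $G$ is scale-invariant, it also applies to $h=f$. Expanding $\p_t\rho$ by \eqref{eq:rho}, we have proved the following.

\subsection{Theorem}\label{thm:imm}
{\em A path of immersions with $f_t=a\nu+Tf.X$ is a geodesic if and only if
$$\boxed{f_{tt}=\frac{P^*(|f_t|^2)}{2\Phi}\,\nu-\frac12Tf.\grad|f_t|^2-\frac{Pa+\Div(\Phi X)}{\Phi}\,f_t,}$$
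with $P$ and $P^*$ as in \eqref{eq:P}. The reparametrization, linear, and angular momenta
$$g(X,\cdot)\otimes\rho,\qquad \int_Mf_t\,\rho,\qquad \int_M(f\wedge f_t)\,\rho$$
are constant along geodesics. If $G$ is scale-invariant, so is $\int_M\langle f,f_t\rangle\rho$.}

\section{The geodesic equation on $B_i(M,\R^n)$}

\subsection{Horizontal geodesics}
The energy of $\pi\circ f$ differs from $E(f)$ by $\frac12\int_0^1\int_M|f_t^\top|^2\rho\,dt$, whose first variation vanishes at a horizontal path. Hence the geodesics of $B_i$ are the projections of horizontal geodesics of $\Imm$.

If $f_t=a\nu$, then $f_{tt}=a_t\nu-a\,Tf.\grad a$ by \eqref{eq:first}. The tangential part of the equation in Theorem \ref{thm:imm} is therefore an identity, and the normal part is
\begin{equation}\label{eq:Q}
\Phi a_t=\tfrac12P^*(a^2)-aPa=:Q(a,a).
\end{equation}
We write $Q(a,b)$ for the associated symmetric bilinear map. Inserting \eqref{eq:P} and
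$$\tfrac12\Delta(\Phi_\mu a^2)-\Phi_\mu a\Delta a
=\tfrac12a^2\Delta\Phi_\mu-2a\langle d\Phi_\mu,da\rangle-\Phi_\mu|da|^2$$
gives the explicit form.

\subsection{Theorem}\label{thm:Bi}
{\em The geodesics of $B_i$ are the projections of the solutions of
$$\boxed{f_t=a\nu,\qquad \Phi a_t=Q(a,a)=a\,\lambda(a)+S(a,a),}$$
where, with $q=\Phi\mu-\Delta\Phi_\mu-\Phi_\mu\Tr(L^2)$,
\begin{align*}
\lambda(a)&=\tfrac12qa+2\langle d\Phi_\mu,da\rangle+\Phi_v\,\ol{\mu a},\\
S(a,b)&=\Phi_\mu\langle da,db\rangle-\tfrac12\mu\,\ol{\Phi_vab}.
\end{align*}}

\section{Sectional curvature on shape space}

Fix an immersion $f$ and $a,b\in C^\infty(M)$. We compute $R(a,b,a,b)=G(R(a,b)a,b)$ at $\pi(f)$. For $G$-orthonormal $a,b$ the sectional curvature is $-R(a,b,a,b)$. For a symmetric bilinear map $B$ we put
$$\det B=B(a,a)B(b,b)-B(a,b)^2.$$

\subsection{The metric in a chart}
We use the chart of section \ref{shape}; the density $\vol$ is that of the center $f$. At the point $u=tc$, the chart direction $a$ is the field $a\nu$, and its normal component along $f^t$ is $a/\omega$. So by \eqref{eq:exact} the metric is
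\begin{equation}\label{eq:w}
G_u(a,b)=\int_Mab\,w_u\vol,\qquad w_{tc}=\Phi(v^t,\mu^t)\,\frac{\det J}{\omega}.
\end{equation}
The derivative $P_u$ of $w$ at $u$ is the sum of a differential operator and an integral operator of rank at most one. Their coefficients and kernel are smooth and depend smoothly on $u$, so the same holds for the formal adjoint $P_u^*$. By Koszul's formula the Levi-Civita connection of $G$ therefore exists. On constant fields it is $\nabla^G_ab=-\Gamma(a,b)$, where
$$2w_u\Gamma_u(a,b)=P_u^*(ab)-aP_ub-bP_ua.$$
Since $w_{tc}\vol=\rho^t/\omega^2$ and $\omega=1+O(t^2)$, we have $w_0=\Phi$ and $P_0=P$. Thus $\Gamma_0=Q/\Phi$ by \eqref{eq:Q}.

Differentiate $G(\nabla^G_ba,b)=\frac12D_aG(b,b)$ along $a$, differentiate $G(\nabla^G_aa,b)=D_aG(a,b)-\frac12D_bG(a,a)$ along $b$, and subtract. This gives the classical coordinate formula for curvature, which at $u=0$ reads
\begin{equation}\label{eq:R}
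R(a,b,a,b)=\int_M\Big(\tfrac12\big(b^2D_a^2w-2ab\,D_aD_bw+a^2D_b^2w\big)+\frac{\det Q}{\Phi}\Big)\vol.
\end{equation}

\subsection{The integrand at one point}\label{curv:point}
Fix $x\in M$ and form the following linear combination of $a$ and $b$, with constant coefficients:
$$c=c_x=a(x)\,b-b(x)\,a\in C^\infty(M).$$
By bilinearity of the second derivative, the first summand of the integrand in \eqref{eq:R} has the value $\frac12D_c^2w$ at $x$. \emph{Moreover $c(x)=0$.} The values of $\grad c$, $\Delta c$, and $\ol{\mu c}$ at $x$ are those of
\begin{equation}\label{eq:W}
W=a\grad b-b\grad a,\qquad Z=a\Delta b-b\Delta a,\qquad V=a\,\ol{\mu b}-b\,\ol{\mu a}.
\end{equation}
So \eqref{eq:w} and Lemma \ref{lem:graph} give, at $x$,
\begin{gather*}
w_{tc}=\Phi(v^t,\mu^t)\,\big(1+t^2|W|^2\big)^{-1/2},\\
v'=-V,\qquad \mu'=-Z,\qquad v''=I(c),\qquad \mu''=2s(W,W)-\mu|W|^2.
\end{gather*}
By the chain rule,
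\begin{align*}
D_c^2w={}&-\Phi|W|^2+\Phi_vI(c)+\Phi_\mu\big(2s(W,W)-\mu|W|^2\big)\\
&+\Phi_{vv}V^2+2\Phi_{v\mu}VZ+\Phi_{\mu\mu}Z^2.
\end{align*}
For the second summand write $Q=B+S$, with $B(a,b)=\frac12\big(a\lambda(b)+b\lambda(a)\big)$. At $x$ we find
\begin{align*}
\det Q&=\det S+\det B+B(a,a)S(b,b)-2B(a,b)S(a,b)+B(b,b)S(a,a)\\
&=\det S-\tfrac14\lambda(c)^2+\lambda(a)S(c,b)-\lambda(b)S(c,a).
\end{align*}
This completes the computation.

\subsection{Theorem}\label{thm:curv}
{\em For every weight $\Phi$ the curvature of $B_i$ at $\pi(f)$ is
$$\boxed{\begin{aligned}
R(a,b,a,b)=\int_M\Big[&-\tfrac12\Phi|W|^2+\tfrac12\Phi_vI(c)
+\Phi_\mu\big(s(W,W)-\tfrac12\mu|W|^2\big)\\
&+\tfrac12\Phi_{vv}V^2+\Phi_{v\mu}VZ+\tfrac12\Phi_{\mu\mu}Z^2\\
&+\tfrac1\Phi\big(\det S-\tfrac14\lambda(c)^2\big)\\
&+\tfrac1\Phi\big(\lambda(a)S(c,b)-\lambda(b)S(c,a)\big)\Big]\vol.
\end{aligned}}$$
The integrand at $x$ is evaluated with $c=a(x)b-b(x)a$. The form $I$ is given by \eqref{eq:v2}, the maps $\lambda,S$ by Theorem \ref{thm:Bi}, and $W,Z,V$ by \eqref{eq:W}.}

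\subsection{The individual terms and their signs}\label{curv:signs}
The six summands in the first two lines are, in order, the terms $P_1P,\dots,P_6P$ of \cite[7.3]{BHM}. The three summands of $a\lambda(a)$ are $Q_1,Q_3,Q_4$ of that paper, and the two summands of $S$ are $Q_5,Q_2$. Multiplying out the last two lines thus gives all the terms $Q_iQ_j$.

The signs are now visible. The terms $-\frac12\Phi|W|^2$ and
$$-\tfrac14\lambda(c)^2=-\big(d\Phi_\mu(W)+\tfrac12\Phi_vV\big)^2$$
are nonpositive. The terms in $V^2$ and $Z^2$ have the signs of $\Phi_{vv}$ and $\Phi_{\mu\mu}$. Assume $\Phi_v\ge0$, so that $N(a,b)=\ol{\Phi_vab}$ is positive semidefinite. With $|da\wedge db|^2=|da|^2|db|^2-\langle da,db\rangle^2$ we have
$$\det S=\Phi_\mu^2|da\wedge db|^2+\tfrac14\mu^2\det N
-\tfrac12\mu\Phi_\mu\int_M\Phi_v(y)\,|a(y)db-b(y)da|^2\vol(y).$$
The first two summands are nonnegative, and the third is nonpositive where $\mu\Phi_\mu\ge0$.

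In the last line, the term $Q_1Q_2$ is $-q\mu N(c,c)/(4\Phi)$. It is nonpositive where $q\mu\ge0$. This proviso is automatic if $\Phi_\mu=0$, but in general it must be added to the list of signs in \cite{BHM}. Finally, if $\Phi_v/\Phi$ is a constant $k\ge0$, the term $Q_2Q_4$ integrates to $-\frac k2N(e,e)\le0$, where $e=\ol{\mu a}\,b-\ol{\mu b}\,a$.

\section{Geodesic distance on shape space}

By section \ref{shape}, the geodesic distance of two shapes is the infimum of the lengths of horizontal paths of immersions between their orbits. A lower bound for it also holds if only paths of embeddings are allowed.

\subsection{Theorem}\label{thm:dist}
{\em Geodesic distance separates the points of $B_e$ if
$$\Phi(v,\mu)\ge C_1+C_2\mu^2\qquad\text{or}\qquad\Phi(v,\mu)\ge C_3v$$
with positive constants $C_i$. More generally, it does so if
\begin{equation}\label{eq:chi}
\Phi(v,\mu)\ge Cv\big(\chi(v)^2+v^2\chi_v(v)^2\mu^2\big)
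\end{equation}
for some $C>0$ and some smooth function $\chi:\R_{>0}\to\R_{>0}$.}

\begin{proof}
The two conditions imply \eqref{eq:chi} with $\chi=v^{-1/2}$ and $\chi=1$, respectively. Let $\alpha$ be a smooth $(n-1)$-form on $\R^n$ with $|\alpha|\le1$ and $|d\alpha|\le1$, and put
$$F(f)=\chi(v)\int_Mf^*\alpha.$$
Then $|\int_Mf^*\alpha|\le v$. Along a path with $f_t=a\nu$ we have $\p_tv=-\ol{\mu a}$, and the formulas of Cartan and Stokes give $\p_t\int_Mf^*\alpha=\int_Mf^*(\iota_{f_t}d\alpha)$. By the Cauchy--Schwarz inequality and \eqref{eq:chi},
$$|\p_tF|^2\le\Big(\int_M\big(\chi+v|\chi_v\mu|\big)|a|\vol\Big)^2
\le2v\int_M\big(\chi^2+v^2\chi_v^2\mu^2\big)a^2\vol\le\frac2C\,G_f(f_t,f_t).$$

Let $f_0,f_1$ be embeddings with different images, say $p\in f_1(M)\setminus f_0(M)$. Take for $\alpha$ the constant volume form of the tangent plane to $f_1(M)$ at $p$, multiplied by a small bump function concentrated near $p$. Then $F(f_0)=0\ne F(f_1)$. As $|F|$ is invariant under reparametrizations, the distance is at least $\sqrt{C/2}\,|F(f_1)|>0$.

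If shapes are oriented, then $F$ itself is invariant. For two shapes that differ only in orientation, the same form at any point of the image gives $F(f_0)=-F(f_1)\ne0$, and the estimate applies again.
\end{proof}

\section{Special cases}\label{special}

\subsection{The $G^A$-metric}
For $\Phi=1+A\mu^2$, Theorem \ref{thm:curv} becomes
\begin{align*}
R(a,b,a,b)=\int_M\Big[&AZ^2+2A\mu\,s(W,W)-\tfrac12\Phi|W|^2\\
&+\frac{2A^2}{\Phi}\Big(2\mu^2|da\wedge db|^2-2\,d\mu(W)^2
-\mu\big(\Delta\mu+\mu\Tr(L^2)\big)|W|^2\Big)\\
&+\frac{8A^2\mu}{\Phi}\Big(\langle d\mu,da\rangle\,db(W)-\langle d\mu,db\rangle\,da(W)\Big)\Big]\vol,
\end{align*}
in agreement with \cite[10.2]{BHM}. For $A=0$ and orthonormal $a,b$ we recover the sectional curvature $\frac12\int_M|W|^2\vol$ of the $L^2$-metric \cite{MM05}.

\subsection{Conformal metrics}
Let $\Phi$ depend only on $v$, and let $a,b$ be orthonormal in $L^2(\vol)$. Then
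\begin{align*}
R(a,b,a,b)={}&-\frac\Phi2\,\ol{|W|^2}+\frac{\Phi_v^2}{4\Phi}\,\ol{\mu^2}
+\Big(\frac{\Phi_{vv}}2-\frac{3\Phi_v^2}{4\Phi}\Big)\big(\ol{\mu a}^{\,2}+\ol{\mu b}^{\,2}\big)\\
&+\frac{\Phi_v}2\int_M\Big(|da|^2+|db|^2+\big(\tfrac12\mu^2-\Tr(L^2)\big)(a^2+b^2)\Big)\vol.
\end{align*}
The case $\Phi=v$ is the formula in \cite[10.3]{BHM}.

\subsection{The scale-invariant metric}
The weight $\Phi=v^{\frac{1+n}{1-n}}+A\mu^2/v$ with $A>0$ satisfies \eqref{eq:chi} for $\chi=e^{-v}$, because $v^re^{-2v}$ is bounded for each $r\ge0$. So Theorem \ref{thm:dist} also covers this metric, for which \cite[10.4]{BHM} uses a separate argument.

\begin{thebibliography}{99}

\bibitem{Bauer}
M.~Bauer. \emph{Almost local metrics on shape space}. PhD thesis, University of Vienna, 2010.

\bibitem{BHM}
M.~Bauer, P.~Harms, and P.~W. Michor. Almost local metrics on shape space of hypersurfaces in $n$-space. \emph{SIAM J. Imaging Sci.}, 5:244--310, 2012. arXiv:1001.0717.

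\bibitem{BHMgauss}
M.~Bauer, P.~Harms, and P.~W. Michor. Curvature weighted metrics on shape space of hypersurfaces in $n$-space. arXiv:1102.0678.

\bibitem{BHMII}
M.~Bauer, P.~Harms, and P.~W. Michor. Sobolev metrics on shape space, II: Weighted Sobolev metrics and almost local metrics. arXiv:1109.0404.

\bibitem{Benn}
J.~Benn, S.~Marsland, R.~I. McLachlan, K.~Modin, and O.~Verdier. Currents and finite elements as tools for shape space. arXiv:1702.02780.

\bibitem{CMM}
V.~Cervera, F.~Mascar\'o, and P.~W. Michor. The action of the diffeomorphism group on the space of immersions. \emph{Differential Geom. Appl.}, 1:391--401, 1991.

\bibitem{CM}
T.~H. Colding and W.~P. Minicozzi II. Generic mean curvature flow I; generic singularities. arXiv:0908.3788.

\bibitem{MM05}
P.~W. Michor and D.~Mumford. Vanishing geodesic distance on spaces of submanifolds and diffeomorphisms. \emph{Doc. Math.}, 10:217--245, 2005.

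\bibitem{MM06}
P.~W. Michor and D.~Mumford. Riemannian geometries on spaces of plane curves. \emph{J. Eur. Math. Soc.}, 8:1--48, 2006.

\bibitem{MM07}
P.~W. Michor and D.~Mumford. An overview of the Riemannian metrics on spaces of curves using the Hamiltonian approach. \emph{Appl. Comput. Harmon. Anal.}, 23:74--113, 2007.

\bibitem{Monclair}
D.~Monclair. The Riemannian geometry of the space of compact spacelike Cauchy hypersurfaces. arXiv:2310.08469.

\bibitem{Shah}
J.~Shah. $H^0$-type Riemannian metrics on the space of planar curves. \emph{Quart. Appl. Math.}, 66:123--137, 2008.

\bibitem{Whitney}
H.~Whitney. \emph{Geometric integration theory}. Princeton University Press, 1957.

\bibitem{YM}
A.~Yezzi and A.~Mennucci. Metrics in the space of curves. arXiv:math/0412454.

\end{thebibliography}
\end{document}
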